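\documentclass{article}
\usepackage{a4wide,amsthm,amssymb,amsmath}

\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\wt}{w}
\DeclareMathOperator{\tr}{tr}
\newcommand{\ve}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\ff}{\mathsf{f}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
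\newcommand{\sE}{\mathsf{E}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\Y}{Y^\mu_{\hbar,\ve}(\widehat{\mathfrak{sl}}(n))}
\allowdisplaybreaks

\begin{document}
\title{Homomorphisms from shifted affine Yangians to general $W$-algebras of type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every nilpotent element $f\in\mathfrak{gl}(N)$ and every level $k$, we construct a homomorphism from a shifted affine Yangian to the universal enveloping algebra of the tensor product of $\cW^k(\mathfrak{gl}(N),f)$ with $\beta\gamma$-systems. Outside one explicit level, the closure of the image is the completed tensor product of the whole universal enveloping algebra of $\cW^k(\mathfrak{gl}(N),f)$ with the Weyl algebra generated by half of the $\beta\gamma$-modes.
\end{abstract}

\section{Introduction}

Quantum Drinfeld--Sokolov reduction attaches a vertex algebra $\cW^k(\mathfrak g,f)$ to a reductive Lie algebra $\mathfrak g$, a nilpotent element $f$ and a level $k$. In type $A$, these vertex algebras are expected to be governed by affine Yangians. For principal $f$, this is the mechanism behind the proofs of the AGT conjecture in \cite{SV} and \cite{MO}.

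For $f\in\mathfrak{gl}(N)$ of rectangular type $(l^n)$, Ueda \cite{U1} found a homomorphism from Guay's affine Yangian to the universal enveloping algebra $\cU(\cW^k(\mathfrak{gl}(N),f))$, with dense image if $k+N\neq n$; see also \cite{KU}. For $l=1$ this is the evaluation map of \cite{G}, whose image was determined by Kodera \cite{K}. Ueda then treated the non-rectangular type $(2^n,1^{m-n})$ in \cite{U2} and general types in \cite{U3}. The strongest result that we know is in \cite{U4}. It gives a homomorphism from a tensor product of unshifted affine Yangians, one for each size of Jordan block, when every size occurs at least three times. The weights of these images lie in the root lattice of a Levi subalgebra. So they miss the generators joining blocks of different sizes, and they are not dense unless $f$ is rectangular.

Creutzig, Diaconescu and Ma \cite{CDM} conjectured that the general case involves the shifted affine Yangian of \cite{FT} and an iterated $W$-algebra, which they expect to be $\cW^k(\mathfrak{gl}(N),f)$ tensored with $\beta\gamma$-systems. The construction of a homomorphism from the shifted affine Yangian is posed as an open problem in \cite{U2} and \cite{U4}. Related expectations appear in \cite{BR} and \cite{N}. The model is the theorem of Brundan and Kleshchev \cite{BK} that every finite $W$-algebra of type $A$ is a quotient of a shifted Yangian.

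In this article, we construct such a homomorphism for the tensor product with $\beta\gamma$-systems, and we determine the closure of its image. Fix integers
\begin{equation*}
n\geq3,\qquad 0\leq r_1\leq\cdots\leq r_n,\qquad N=r_1+\cdots+r_n\geq1,
\end{equation*}
and put $r_{a+n}=r_a$ and $\mu_a=r_{a+1}-r_a$ for $a\in\Z$. Let $f$ have Jordan blocks of sizes $r_1,\dots,r_n$. Blocks of size zero are allowed, so every nilpotent element occurs. Put $\cW=\cW^k(\mathfrak{gl}(N),f)$. Let $\cS$ be the tensor product of $\sum_{i<j}(r_j-r_i)$ $\beta\gamma$-systems; when $r_1\geq1$, this is the number predicted in \cite{CDM}. Let $\cD$ be the Weyl algebra generated by the modes $\beta[c]$ and $\gamma[-c]$ with $c\geq1$, and let
\begin{equation*}
\cA=\cU(\cW)\,\widehat\otimes\,\cD\subset\cU(\cW\otimes\cS)
\end{equation*}
be the standard degreewise completion of $\cU(\cW)\otimes\cD$.

In Section 2, we define the shifted affine Yangian $\Y$ and relate it to the Gauss decomposition of periodic matrices. In Section 3, we construct a matrix differential operator with coefficients in a completion of $\cW\otimes\cS$. It yields strong generators of $\cW$. In Section 4, we turn this operator into a periodic matrix. In Section 5, we prove the main result.

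\begin{Theorem}\label{T1}
Let $\hbar=-1$ and $\ve=k+N$.
\begin{enumerate}
\item For every $k\in\C$, there is an algebra homomorphism
$\Phi\colon\Y\to\cA$, given by \eqref{Phi}.
\item If $k+N\neq n$, the image of $\Phi$ is dense in $\cA$. In particular, its closure contains $\cU(\cW)$.
\item If $k+N=n$ and $r_1\geq1$, the image of $\Phi$ is not dense.
\end{enumerate}
\end{Theorem}

Adding a block of size zero changes $n$ but not $\cW$. Hence, for every pair $(f,k)$, including the critical level, part 2 applies for a suitable $n$. For the type $(2^n,1^{m-n})$, in the notation of \cite{U2}, the theorem replaces $\widehat{\mathfrak{sl}}(n)$ by a shifted $\widehat{\mathfrak{sl}}(m)$ with the same parameters, needs only $m\geq3$, and reaches all of $\cU(\cW)$.

In Section 6, we give applications to highest weight modules and show that the factor $\cD$ cannot be dropped. Two computations are postponed to the appendices. We do not find generators of the kernel of $\Phi$. We also do not prove, or use, the conjectural isomorphism between $\cW\otimes\cS$ and an iterated $W$-algebra.

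Several ideas come from earlier work. Gauss decomposition is the method of \cite{BK}. Infinite Lax matrices appear for $n=1$ in \cite{NS} (see also \cite{Mi}), and Negu\c{t} \cite{N} proposed triangular products as $q$-deformed $W$-currents. The degeneration of Lax matrices to shifted ones is familiar in finite type \cite{FPT}. Our differential operator extends the rectangular one of Arakawa and Molev \cite{AM}. The automorphism in Theorem~\ref{gen} is a formal variant of the one used by Arakawa, Creutzig and Feigin \cite{ACF} for integrable modules.

\section{The shifted affine Yangian}

We write each integer as $a=i+ns(a)$ with $1\leq i\leq n$, and $\equiv$ means congruence modulo $n$. The symbol $\delta(P)$ is $1$ if $P$ holds and $0$ otherwise. A pair $(a,b)\in\Z^2$ is \emph{admissible} if $|a-b|\leq1$ or $a-b\not\equiv0,\pm1$. We put $c_{a,b}=2\delta_{a,b}-\delta_{|a-b|,1}$ and $\{A,B\}=AB+BA$.

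\begin{Definition}
Let $\hbar\neq0$. The algebra $\Y$ is generated by the coefficients of the series
\begin{equation*}
X^\pm_a(u)=\sum_{r\geq0}X^\pm_{a,r}u^{-r-1},\qquad H_a(u)=\hbar\sum_{r\in\Z}H_{a,r}u^{-r-1}=u^{\mu_a}+(\text{lower powers})\qquad(a\in\Z).
\end{equation*}
They satisfy $Z_{a+n}(u)=Z_a(u-\ve-\frac n2\hbar)$ for $Z=X^\pm,H$ and, for admissible $(a,b)$,
\begin{gather}
[H_{a,r},H_{b,s}]=0,\qquad[X^+_{a,r},X^-_{b,s}]=\delta_{a,b}H_{a,r+s},\label{Y1}\\
[H_{a,r+1},X^\pm_{b,s}]-[H_{a,r},X^\pm_{b,s+1}]=\pm c_{a,b}\tfrac\hbar2\{H_{a,r},X^\pm_{b,s}\},\label{Y2}\\
[X^\pm_{a,r+1},X^\pm_{b,s}]-[X^\pm_{a,r},X^\pm_{b,s+1}]=\pm c_{a,b}\tfrac\hbar2\{X^\pm_{a,r},X^\pm_{b,s}\},\label{Y3}\\
\operatorname{Sym}_{s_1,\dots,s_m}[X^\pm_{a,s_1},\dots,[X^\pm_{a,s_m},X^\pm_{b,s}]\dots]=0\qquad(a\neq b,\ m=1-c_{a,b}).\label{Y4}
\end{gather}
\end{Definition}
For $\mu=0$, this is the current presentation of Guay's affine Yangian, with the parameters of \cite{U2}.

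Fix $\alpha\in\C$, and let $\cM=\bigoplus_{h\geq0}\cM^h$ have finite dimensional pieces. We call $h$ the \emph{depth}. Let $L(u)=(L_{a,b}(u))_{a,b\in\Z}$ be a matrix of operators, polynomial in $u$, such that $L_{a,b}$ lowers depth by $b-a$ and $L_{a+n,b+n}(u)=L_{a,b}(u-\alpha)$. For each $h$, the blocks $L_{a,b}\colon\cM^{h+b}\to\cM^{h+a}$ with $a,b\leq c$ form a finite matrix, which we call a \emph{corner}. If all corners are invertible over $\C(u)$, there is a unique Gauss decomposition
\begin{equation*}
L(u)=F(u)D(u)E(u),
\end{equation*}
with $F$ lower unitriangular, $D=\operatorname{diag}(D_a)$ and $E$ upper unitriangular. The three factors have the same periodicity as $L$. We expand rational functions at $u=\infty$, and $\Res$ denotes the coefficient of $u^{-1}$. For $\varphi\in\C[z]$, put
\begin{gather*}
E_a=E_{a,a+1},\qquad F_a=F_{a+1,a},\qquad\sH_a=D_{a+1}D_a^{-1},\\
\ee_a[\varphi]=\Res\varphi(u)E_a(u),\qquad\ff_a[\varphi]=\Res\varphi(u)F_a(u).
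\end{gather*}
The \emph{mirror} of a relation is obtained by interchanging $\ee_a$ with $\ff_a$ and $E_{a,b}$ with $F_{b,a}$, and reversing all products. Consider the relations
\begin{gather}
\ee_a[(u-z)\varphi]D_b(u)=D_b(u)\ee_a[(u-z+\iota)\varphi],\label{R1}\\
[\ee_a[z\varphi_1],\ee_a[\varphi_2]]-[\ee_a[\varphi_1],\ee_a[z\varphi_2]]=-\{\ee_a[\varphi_1],\ee_a[\varphi_2]\},\label{R2}\\
[\ee_a[z\varphi_1],\ee_{a+1}[\varphi_2]]-[\ee_a[\varphi_1],\ee_{a+1}[z\varphi_2]]=\ee_a[\varphi_1]\ee_{a+1}[\varphi_2],\label{R3}\\
[\ee_a[\varphi_1],\ff_b[\varphi_2]]=-\delta_{a,b}\Res\varphi_1\varphi_2\sH_a\qquad((a,b)\text{ admissible}).\label{R4}
\end{gather}
In \eqref{R1}, $\iota=-1$ if $b=a$, $\iota=1$ if $b=a+1$, and $\iota=0$ if $b\not\equiv a,a+1$. By the \emph{current relations} we mean \eqref{R1}--\eqref{R3} and the relations \eqref{Y4} for the $\ee_a[z^r]$, the mirrors of these, and \eqref{R4}. With $\rho=1+\iota/(u-z)$, the mirror of \eqref{R1} gives
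\begin{equation}\label{conj}
D_b\,\ff_a[\varphi]\,D_b^{-1}=\ff_a[\rho\varphi],\qquad[(\partial_uD_b)D_b^{-1},\ff_a[\varphi]]=\ff_a[\varphi\,\partial_u\log\rho].
\end{equation}
The same holds for $\ee_a$ with $\rho^{-1}$ in place of $\rho$. We also need the following relation, for $a<b$:
\begin{equation}\label{rec}
E_{a,b+1}-\delta(a\equiv b+1)E_{a-1,b}=[E_{a,b},\ee_b[1]]+\big(\delta(a\equiv b)E_a-\delta(a\equiv b+1)E_{a-1}\big)E_{a,b}.
\end{equation}

\begin{Lemma}\label{roots}
Let $\alpha\neq0$, and let $K$ be a subspace stable under all $\ee_c[\varphi]$. Suppose that \eqref{rec} and $E_{a,b}(u)=O(u^{-1})$ hold on $K$ for all $a<b$. Then each coefficient of $E_{a,b}(u)$ acts on $K$ as a polynomial in the $\ee_c[\varphi]$, and this polynomial does not depend on $K$.
\end{Lemma}
\begin{proof}
Use induction on $b-a$. If $a\not\equiv b+1$, then \eqref{rec} gives $E_{a,b+1}$. Otherwise, the sum of $n$ consecutive instances of \eqref{rec} gives $E_{a,b+1}(u)-E_{a,b+1}(u+\alpha)$. A series in $u^{-1}$ without constant term is recovered from this difference by a triangular linear system.
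\end{proof}

Given $\zeta_1,\dots,\zeta_n\in\C$, consider the Lie algebra spanned by $1$ and elements $J_{i,j}[c]$, with
\begin{equation}\label{gz}
\begin{aligned}
{}[J_{i,j}[c],J_{i',j'}[c']]&=\delta_{j,i'}\zeta_jJ_{i,j'}[c+c']-\delta_{i,j'}\zeta_iJ_{i',j}[c+c']\\
&\quad+c\,\delta_{c+c',0}\,\zeta_i\zeta_{i'}(\alpha\delta_{j,i'}\delta_{i,j'}+\delta_{i,j}\delta_{i',j'}).
\end{aligned}
\end{equation}
For $a\equiv i$ and $b\equiv j$, put $J_{a,b}=J_{i,j}[s(b)-s(a)]$ and $\zeta_a=\zeta_i$. A Verma module is induced from a vector which is killed by the $J_{a,b}$ with $a<b$ and is an eigenvector of the $J_{a,a}$. On a tensor product of $l$ Verma modules, with parameters $\zeta^{(p)}_i$ in the $p$-th factor, set
\begin{equation}\label{Lax}
L=L^{(l)}\cdots L^{(1)},\qquad L^{(p)}_{a,b}(u)=\delta_{a,b}\,\zeta^{(p)}_a\big(u-\alpha(s(a)-p+1)\big)+J^{(p)}_{a,b}.
\end{equation}
The sums over intermediate indices are finite on each vector.

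\begin{Proposition}\label{unshifted}
If all $\zeta^{(p)}_i$ are non-zero, then $L$ has a Gauss decomposition with $E,F=1+O(u^{-1})$. It satisfies the current relations, \eqref{rec}, and the mirror of \eqref{rec}.
\end{Proposition}
This is a generating series form of the evaluation map and the coproduct of \cite{G} and \cite{GNW}. We give a direct proof in Appendix A.

\section{Generators of general $W$-algebras}
\subsection{$W$-algebras}
From now on, $\alpha=k+N-n$ and $l=r_n$. Let $\pi=\{(i,p)\mid1\leq i\leq n,\ 1\leq p\leq r_i\}$ and $q_p=\#\{i\mid r_i\geq p\}$. For $x=(i,p)$, write $|x|=p$, $x^\pm=(i,p\pm1)$ and $\epsilon_x=\epsilon_i$, where $\epsilon_1,\dots,\epsilon_n$ is the standard basis of $\Z^n$. We index the matrix units of $\mathfrak{gl}(N)$ by $\pi$ and take $f=\sum e_{x^+,x}$. As in \cite{U2}, the invariant form is $k\tr(AB)+\tr(A)\tr(B)$.

Let $C$ be the universal affine vertex superalgebra with even generators $e_{x,y}$ $(|x|\geq|y|)$ and odd generators $\psi_{x,y}$ $(|x|>|y|)$. The $\psi$'s anticommute, and
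\begin{align*}
[e_{x,y}{}_\lambda e_{z,w}]&=\delta_{y,z}e_{x,w}-\delta_{w,x}e_{z,y}+\lambda\big((k+N-q_{|x|})\delta_{y,z}\delta_{w,x}+\delta_{x,y}\delta_{z,w}\delta_{|x|,|z|}\big),\\
[e_{x,y}{}_\lambda\psi_{z,w}]&=\delta_{y,z}\psi_{x,w}-\delta_{w,x}\psi_{z,y}.
\end{align*}
Juxtaposition denotes the $(-1)$-product, and symbols with indices out of range are zero. We grade $C=\bigoplus C^i$ by the number of $\psi$'s. The reduced BRST differential is the odd derivation given by $d_0\psi_{x,y}=\sum_z\psi_{x,z}\psi_{z,y}$ and
\begin{equation}\label{d0}
d_0e_{x,y}=\sum_{|x|>|z|\geq|y|}e_{z,y}\psi_{x,z}-\sum_{|x|\geq|z|>|y|}\psi_{z,y}e_{x,z}+(k+N-q_{|x|})\partial\psi_{x,y}+\psi_{x^+,y}-\psi_{x,y^-}.
\end{equation}
It preserves the conformal weight $\Delta$, where $\Delta(e_{x,y})=|x|-|y|+1$ and $\Delta(\psi_{x,y})=|x|-|y|$. It also preserves the \emph{charge}, which is $\epsilon_x-\epsilon_y$ for both $e_{x,y}$ and $\psi_{x,y}$. Zhu's $C_2$-algebra of $C^0$ is a polynomial ring in the $e_{x,y}$. The \emph{linear part} of an element is the linear term of its image in this ring.

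\begin{Theorem}[Theorem 4.1 in \cite{KW}]\label{KW}
For every $k\in\C$, we have $H^i(C,d_0)=0$ for $i>0$, and $\cW=H^0(C,d_0)\subset C^0$. This vertex algebra is freely generated by homogeneous elements whose linear parts form a basis of the centralizer $\mathfrak{gl}(N)^f$.
\end{Theorem}
By induction on $\Delta$, any homogeneous elements of $\cW$ whose linear parts form such a basis are also free generators.

We may also regard $k$ as an indeterminate. Each $\Delta$-weight space of $C$ is then a finite complex of free $\C[k]$-modules of finite rank. By the universal coefficient theorem, its higher cohomology vanishes and $H^0$ commutes with specialization. The constructions in this section and the next are made over $\C[k]$ and then specialized.

\subsection{Explicit generators}
Let $\cS$ be generated by $\beta_{x,j}$ and $\gamma_{j,x}$, for $x\in\pi$ and $1\leq j\leq n$ with $|x|>r_j$. The only non-zero brackets are given by $[\gamma_{j,x}{}_\lambda\beta_{x,j}]=1$. For $|x|\leq r_j$, we define $\beta_{x,j}$ to be the constant $-\delta_{x,(j,r_j)}$. The generators have charges $\epsilon_x-\epsilon_j$ and $\epsilon_j-\epsilon_x$. We define gradings on $C\otimes\cS$ by $\sigma(C)=0$ and
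\begin{equation*}
\Delta(\beta_{x,j})=\Delta(\gamma_{j,x})=\tfrac12,\qquad\sigma(\gamma_{j,x})=-\sigma(\beta_{x,j})=|x|-r_j-\tfrac12,\qquad\wt=\Delta-\sigma.
\end{equation*}
Set
\begin{equation*}
S_{x,y}=\sum_{j:\,r_j<|y|}\beta_{x,j}\gamma_{j,y},\qquad J_{x,y}=e_{x,y}+S_{x,y}\quad(|x|\geq|y|),\qquad\omega=\sum_{|x|>|y|}\psi_{x,y}S_{y,x}.
\end{equation*}
Every term of $\omega$ has $\wt=1$, charge $0$ and $\sigma>0$. Put $d=d_0+\omega_{(0)}$.

We consider expressions $\sum\tau^mv_m$ with $v_m\in C\otimes\cS$. The maps $d$ and $a_{(-1)}$ act on the coefficients, and $(\tau^mv)\tau=\tau^{m+1}v+\alpha\tau^m\partial v$. Fix $i$. Define $\Xi_{(j,p)}$ for $0\leq p\leq r_j$, by descending induction on $p$:
\begin{align}
\Xi_{(j,r_j)}&=\delta_{i,j}+\sum_{|x|>r_j}\beta_{x,j}\Xi_x,\label{X1}\\
\Xi_{y^-}&=\Xi_y\tau+\sum_{|x|\geq|y|}J_{x,y}\Xi_x+\delta(r_i<|y|)\gamma_{i,y}\qquad(y\in\pi).\label{X2}
\end{align}
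Put $\cL_{i,j}=\Xi_{(j,0)}$. The coefficient of $\tau^m$ in $\cL_{i,j}$ has $\wt=r_i-m$ and charge $\epsilon_i-\epsilon_j$. The constant and linear parts of $\cL_{i,j}$ are
\begin{equation}\label{lin}
\delta_{i,j}\tau^{r_i}+\sum_{p\geq p'}\tau^{r_i-p+p'-1}e_{(i,p),(j,p')}+\sum_{r_j<p\leq r_i}\tau^{r_i+r_j-p}\beta_{(i,p),j}+\sum_{r_i<p\leq r_j}\tau^{p-1}\gamma_{i,(j,p)}.
\end{equation}
Let $\nu$ be the Miura map on $C^0\otimes\cS$, which kills the $e_{x,y}$ with $|x|>|y|$. Then
\begin{equation}\label{Miura}
\nu(\cL)=\cL^{(l)}\cdots\cL^{(1)},\qquad\cL^{(p)}_{i,j}=\begin{cases}\delta_{i,j}\tau+J_{(i,p),(j,p)}&\text{if }r_i,r_j\geq p,\\\beta_{(i,p),j}&\text{if }r_j<p\leq r_i,\\\gamma_{i,(j,p)}&\text{if }r_i<p\leq r_j,\\\delta_{i,j}&\text{if }r_i,r_j<p.\end{cases}
\end{equation}
Indeed, put $\Xi_{(j,p)}=\delta_{i,j}+\sum_{|x|>p}\beta_{x,j}\Xi_x$ for $p>r_j$. After applying $\nu$, the recursion says that the row $(\Xi_{(j,p-1)})_j$ is the row $(\Xi_{(j,p)})_j$ times $\cL^{(p)}$.

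\begin{Lemma}\label{cocycle}
We have $d_0\omega+\frac12\omega_{(0)}\omega=0$ and $d\cL_{i,j}=0$.
\end{Lemma}
The proof is in Appendix B.

\begin{Theorem}\label{gen}
There are $\chi_s\in C^0\otimes\cS$ $(s\in\frac12\Z_{>0})$, with $\sigma=s$, $\wt=1$ and charge $0$, which have the following properties. Let $g=\cdots\exp((\chi_1)_{(0)})\exp((\chi_{1/2})_{(0)})$ act on formal sums with $\sigma$ bounded below, and write $g(\cL_{i,j})=\sum_m\tau^mv^m_{i,j}$.
\begin{enumerate}
\item Each $\sigma$-component of $v^m_{i,j}$ lies in $\cW\otimes\cS$.
\item Let $W^m_{i,j}$ be the component of $v^m_{i,j}$ in $\cW\otimes|0\rangle$. The elements $W^m_{i,j}$ with $0\leq m<\min(r_i,r_j)$ freely generate $\cW$.
\end{enumerate}
\end{Theorem}
\begin{proof}
The quotient $\mathfrak L=(C\otimes\cS)/\partial(C\otimes\cS)$ is a differential graded Lie algebra, with differential $d_0$ and bracket $a_{(0)}b$. The map $\partial$ is injective in positive degrees. So Theorem~\ref{KW} and the long exact sequence give $H^1(\mathfrak L)=0$.

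By Lemma~\ref{cocycle}, $\omega$ is a Maurer--Cartan element of $\mathfrak L$. If a Maurer--Cartan element has only components with $\sigma\geq s>0$, its component with $\sigma=s$ is closed, and so equals $d_0\chi_s$ for some $\chi_s$. The gauge transformation by $\exp\chi_s$ removes this component. We can choose $\chi_s$ homogeneous, since $d_0$ preserves all gradings. By induction on $s$, we obtain $gd=d_0g$. Part 1 now follows from $d\cL=0$.

Let $\mathfrak m$ be the augmentation ideal of the completed $C_2$-algebra of $C^0\otimes\cS$. The automorphism $g$ preserves $\mathfrak m$ and $\mathfrak m^2$, because $g-1$ raises $\Delta$. Moreover, $g(e_{x,y})-e_{x,y}$ has $\sigma>0$. By \eqref{lin}, for $m<\min(r_i,r_j)$ the linear part of $W^m_{i,j}$ is therefore $\sum_{p=1}^{m+1}e_{(i,p+r_i-m-1),(j,p)}$. These sums form the standard basis of $\mathfrak{gl}(N)^f$.
\end{proof}

The generator $W^m_{i,j}$ has $\Delta=r_i-m>\max(r_i-r_j,0)$. By additivity, for any homogeneous elements of $\cW$ whose total charge is $\epsilon_i-\epsilon_j\neq0$, we have
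\begin{equation}\label{gap}
\text{total conformal weight}>\max(r_i-r_j,0).
\end{equation}

\section{The Lax matrix of $\cW\otimes\cS$}

For homogeneous $v$, write $v(t)=\sum_cv[c]t^{-c-\wt(v)}$, and give the mode $v[c]$ degree $c$. We use the universal enveloping algebra of \cite{MNT}. Thus $\cU(\cW)$ is the degreewise inverse limit of the $\cU(\cW)/I_e$, where $I_e$ is the closed left ideal generated by the elements of degree $>e$.

A \emph{module} is a $\cW$-module with a $\Z_{\geq0}$-grading, called \emph{energy}, which $v[c]$ lowers by $c$. Each $\cU(\cW)/I_e$ is a module. Evaluating at $1\in\cU(\cW)/I_e$ identifies the homogeneous elements of $\cU(\cW)$ with the homogeneous operators on modules $M$ which are natural in $M$.

The modes of $\cS$ act on the Fock space
\begin{equation*}
\cF=\cF'\otimes\cF'',\qquad\cF'=\C\big[\gamma_{j,x}[-c]\mid c\geq1\big],\qquad\cF''=\C\big[\beta_{x,j}[-c]\mid c\geq0\big].
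\end{equation*}
The energy spaces of $\cF'$ are finite dimensional, and each matrix unit of $\cF'$ is a limit of elements of $\cD$. So $\cA$ is spanned by the homogeneous natural operators on $M\otimes\cF'$. Since $\sigma(\beta_{x,j})<0$,
\begin{equation}\label{fin}
\text{for all $e$ and $s$, only finitely many monomials of $\cF$ have energy $\leq e$ and $\sigma\geq s$.}
\end{equation}
In particular, the modes of the formal sums $v^m_{i,j}$ act on $M\otimes\cF$. For $a\equiv i$ and $b\equiv j$, define
\begin{equation}\label{T}
T_{a,b}(u)=\sum_m\prod_{c=1}^m\big(u-\alpha(s(a)-r_i+c)\big)\,v^m_{i,j}[s(b)-s(a)].
\end{equation}
Let $\tau$ act by $\tau t^s=(u-\alpha s)t^{s-1}$. Then $T_{a,b}$ is the coefficient of $t^{s(a)-r_i}$ in $\sum_m\tau^mv^m_{i,j}(t)t^{s(b)}$. We define the corners of $T$ as in Section 2, using energy in place of depth.

Let $\cU_{\leq\Delta}$ be the closed span of the products of modes of the generators $W^m_{i,j}$ with total conformal weight at most $\Delta$. It is zero for $\Delta<0$. A natural operator on $M\otimes\cF$ has \emph{order $\leq w$} if, for every $s$, the matrix elements of its component of $\sigma$-degree $s$ lie in $\cU_{\leq w+s}$. Orders add under products, and order bounds are preserved by limits.

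Put $\mathsf w_i=\sum_pe_{(i,p),(i,p)}\in\cW$. Let $\mathsf h'_i$ and $\mathsf h''_i$ be the operators which measure the $\epsilon_i$-coefficient of the charge on $\cF'$ and $\cF''$.

\begin{Lemma}\label{theta}
The corners of $T$ are invertible, and the coefficients of its Gauss decomposition $T=FDE$ are natural operators. For $1\leq i\leq n$, the operator $\theta_i=-\Res u(\partial_uD_i)D_i^{-1}$ has the form
\begin{equation*}
\theta_i=\mathsf w_i[0]+\mathsf h'_i+(\text{a scalar})+\theta_i^+,
\end{equation*}
where $\theta^+_i$ has order $\leq0$ and strictly raises $\sigma$.
\end{Lemma}
\begin{proof}
A \emph{term} is an expression $Zu^m$, where $Z$ is a product of modes of homogeneous pure tensors in $\cW\otimes\cS$. Its \emph{defect} is $\sigma(Z)-m$. Write $u^{-r_a}T_{a,b}=\delta_{a,b}+R_{a,b}$. Since $\wt(v^m_{i,j})=r_i-m$, each term of $R$ has defect at least $\max(\Delta(Z),\frac12)$. In a given corner, only finitely many terms have defect below a given bound. So the geometric series for $(1+R)^{-1}$ converges with respect to defect. By \eqref{fin}, it sends each vector to a Laurent series in $u^{-1}$ whose coefficients are finite sums. This proves the first assertion, and gives
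\begin{equation}\label{Dexp}
u^{-r_i}D_i=1+R_{i,i}-\sum_{c<i}R_{i,c}R_{c,i}+\sum_{c,c'<i}R_{i,c}R_{c,c'}R_{c',i}-\cdots.
\end{equation}
All terms here have charge $0$, so none has defect $\frac12$. Hence the terms of $\theta_i$ satisfy $\sigma\geq0$ and $\Delta\leq\sigma+1$. The part with $\sigma=0$ is the coefficient of $u^{-1}$ in the part of \eqref{Dexp} of defect $1$.

We compute this part. The map $g$ does not change the components with $\Delta\leq1$ of an element of charge $0$. So, by \eqref{Miura}, $R_{i,i}$ contributes $\sum_pJ_{(i,p),(i,p)}[0]$ and a scalar. Up to a scalar, this is $\mathsf w_i[0]+\#\beta_{(i,*),*}-\#\gamma_{*,(i,*)}$, where $\#$ counts factors in a monomial of $\cF$. In $-\sum_cR_{i,c}R_{c,i}$, only conjugate pairs of modes from \eqref{lin} contribute, and they give $-\#\beta_{(i,*),*}+\#\gamma_{i,*}$. The total is $\mathsf w_i[0]+\mathsf h_i'$ up to a scalar.

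Now take a term of $\theta_i$ with $\sigma>0$. Its $\cS$-factors have total weight $\Delta\geq\frac12$. If this weight is at least $1$, the $\cW$-factors have total weight at most $\sigma$, as required. Otherwise, the only non-trivial $\cS$-factor is some $\gamma_{j,(i',p)}$. The $\cW$-factors then have total charge $\epsilon_{i'}-\epsilon_j$ and total weight at most $\sigma+\frac12=p-r_j\leq r_{i'}-r_j$. This contradicts \eqref{gap}.
\end{proof}

We use $\theta_i$ to remove the factor $\cF''$. Set
\begin{equation}\label{N}
\cN=\sum_{i=1}^ni\,(\mathsf h''_i-\theta_i^+)=\sum_{i=1}^ni\,(\mathsf w_i[0]+\mathsf h'_i+\mathsf h''_i-\theta_i)+(\text{a scalar}).
\end{equation}
The generator $\beta_{(i,p),j}$ exists only if $i>j$. So $\sum_ii\,\mathsf h''_i$ has kernel $M\otimes\cF'\otimes1$; let $\Pi_0$ be the spectral projection onto this kernel. By \eqref{fin}, on the subspace with energy $\leq e$ and $\sigma\geq s$, the operator $\cN$ is annihilated by a polynomial with integer roots which is independent of $M$. So the spectral projection $\Pi$ onto the generalized kernel of $\cN$ is a limit of polynomials in $\cN$. It is natural, it has order $\leq0$, and its component of $\sigma$-degree $0$ is $\Pi_0$. Therefore
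\begin{equation*}
U=\Pi\Pi_0+(1-\Pi)(1-\Pi_0)
\end{equation*}
is locally unipotent, $U^{\pm1}$ have order $\leq0$, and $\Pi U=U\Pi_0$. For a homogeneous natural operator $Z$ on $M\otimes\cF$, we define
\begin{equation*}
\overline Z=U^{-1}\Pi Z\Pi U|_{M\otimes\cF'}=\Pi_0U^{-1}ZU|_{M\otimes\cF'}\in\cA.
\end{equation*}

Finally, let $k\in\C$ and $\lambda\in\C^\pi$. Let $M(\lambda)$ be the Verma module of $\bigoplus_p\widehat{\mathfrak{gl}}(q_p)$ on whose highest vector $v_0$ the mode $e_{x,x}[0]$ acts by $\lambda_x$. It is a $\cW$-module through $\nu$. We also write $v_0$ for $v_0\otimes1\in M(\lambda)\otimes\cF$. This space is graded by depth, with finite dimensional pieces: a mode $v[c]$ of charge $\epsilon_i-\epsilon_j$ lowers depth by $nc+j-i$.

The modes of the entries of $\cL^{(p)}$, with $\tau$ omitted, satisfy \eqref{gz} for $\zeta^{(p)}_i=\delta(p\leq r_i)$. Let $L$ be the corresponding matrix \eqref{Lax}. Then $L^{(p)}_{a,b}$ is the coefficient of $t^{s(a)-\min(p,r_i)}$ in $\cL^{(p)}_{i,j}t^{s(b)-\min(p-1,r_j)}$. So \eqref{Miura} gives, on $M(\lambda)\otimes\cF$,
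\begin{equation}\label{TL}
T=GLG^{-1},\qquad G=\cdots\exp(\chi_1[0])\exp(\chi_{1/2}[0]).
\end{equation}
The operator $G$ preserves depth and fixes $v_0$. Consequently,
\begin{equation}\label{hw}
D_a(u)v_0=T_{a,a}(u)v_0=P_a(u)v_0,\qquad P_i(u)=\prod_{p=1}^{r_i}(u-z_{(i,p)}),\qquad P_{a+n}(u)=P_a(u-\alpha),
\end{equation}
where $z_{(i,p)}=-\lambda_{(i,p)}-\alpha(p-1)-\sum_{j:\,r_j<p}(p-r_j)$.

\section{A homomorphism from the shifted affine Yangian to the universal enveloping algebra of $\cW\otimes\cS$}

The following is the precise form of Theorem~\ref{T1}.
\begin{Theorem}\label{Main}
Let $\hbar=-1$ and $\ve=n+\alpha$. The formulas
\begin{equation}\label{Phi}
\Phi(X^+_a(u))=\overline{E_a}(u-\tfrac a2),\qquad\Phi(X^-_a(u))=\overline{F_a}(u-\tfrac a2),\qquad\Phi(H_a(u))=\overline{\sH_a}(u-\tfrac a2)
\end{equation}
define a homomorphism $\Phi\colon\Y\to\cA$. Its image is dense if $\alpha\neq0$, and is not dense if $\alpha=0$ and $r_1\geq1$.
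\end{Theorem}

We first establish the relations on $\cM=M(\lambda)\otimes\cF$, in Lemmas~\ref{limit} and \ref{generic}. Lemma~\ref{faithful} then transfers them to all modules. Let $v_0^*$ be the covector dual to $v_0$. Let $K$ be the span of the vectors $\ff_{a_1}[\varphi_1]\cdots\ff_{a_m}[\varphi_m]v_0$, and $K'$ the span of the covectors $v_0^*\ee_{a_1}[\varphi_1]\cdots\ee_{a_m}[\varphi_m]$.

\begin{Lemma}\label{limit}
Let $\alpha\neq0$. The current relations hold on $\cM$. On $K$, we have \eqref{rec} and $E_{a,b}(u)=O(u^{-1})$ for $a<b$. The mirror statements hold on $K'$.
\end{Lemma}
\begin{proof}
By \eqref{TL}, we may replace $T$ by $L$. For $\zeta\in\C$, let $\cM_\zeta$ be the tensor product of Verma modules with $\zeta^{(p)}_i=1$ for $p\leq r_i$ and $\zeta_i^{(p)}=\zeta$ otherwise, and with the same highest weight as $v_0\in\cM$. The PBW theorem identifies all $\cM_\zeta$ with one graded space, on which $L$ is polynomial in $\zeta$.

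At $\zeta=0$, the $J^{(p)}_{i,j}[c]$ with $r_i,r_j<p$ are central, and $\cM_0$ is free over the polynomial ring generated by those with $c<0$. The quotient by the augmentation ideal maps onto $\cM$, and comparing characters shows that it is $\cM$. So $\cM_0$ is filtered by shifted copies of $\cM$. By Lemma~\ref{theta}, the corners of $L$ on $\cM_0$ are invertible. It suffices to prove the assertions for $\cM_0$.

Each assertion involves finitely many entries of $F$, $D^{\pm1}$ and $E$, on finitely many graded pieces. These are rational in $(u,\zeta)$, with a common denominator which is not identically zero at $\zeta=0$. As $\zeta\to0$, each root of the denominator either converges or tends to infinity. We call these roots \emph{near} and \emph{far}.

For small $\zeta\neq0$, let $\ee^\circ_a[\varphi]$ and $\ff^\circ_a[\varphi]$ be the sums of the residues of $\varphi E_a$ and $\varphi F_a$ at the near roots. They are integrals over a fixed large circle, so they converge to the operators $\ee_a[\varphi]$ and $\ff_a[\varphi]$ of $\cM_0$. They also equal $\ee_a[\kappa\varphi]$ and $\ff_a[\kappa\varphi]$, where the polynomial $\kappa$ agrees to high order with $1$ at the near roots and with $0$ at the far roots. By Proposition~\ref{unshifted}, they satisfy the current relations, with only near residues on the right of \eqref{R4}. Letting $\zeta\to0$ proves the first assertion.

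Let $K_\zeta$ be the span of the vectors $v_\zeta=\ff^\circ_{a_1}[\varphi_1]\cdots\ff^\circ_{a_m}[\varphi_m]v_0$. By \eqref{conj} and \eqref{R4}, it is stable under the $D_a^{\pm1}$ and the $\ee_a^\circ[\varphi]$. By \eqref{R4}, the operator $\ee_a[(1-\kappa)\varphi]$ commutes with all $\ff_b^\circ[\varphi_1]$, so it kills $K_\zeta$. Thus, on $K_\zeta$, we have $\ee_a=\ee_a^\circ$, and $E_a(u)$ has no far pole.

The induction in Lemma~\ref{roots} now shows that every $E_{a,b}(u)$ preserves $K_\zeta$ and has no far pole on it. In the step which gives only $E_{a,b}(u)-E_{a,b}(u+\alpha)$, the sum of the far principal parts is a periodic rational function vanishing at infinity, and so is zero. Hence, for $u$ outside the circle,
\begin{equation*}
E_{a,b}(u)v_\zeta=\frac1{2\pi\sqrt{-1}}\oint\frac{E_{a,b}(z)v_\zeta}{u-z}\,dz.
\end{equation*}
Also, \eqref{rec} holds on $v_\zeta$ with $\ee^\circ_b[1]$ in place of $\ee_b[1]$. Both identities pass to the limit, which proves the assertions about $K$. The mirror argument with covectors proves those about $K'$.
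\end{proof}

We call $(k,\lambda)$ \emph{generic} if $k\notin\mathbb Q$ and $\lambda_x-\lambda_y\notin\Z+\Z k$ for $x\neq y$. Generic pairs are Zariski dense. The next proof is an argument with $q$-characters, in the style of \cite{FM}.

\begin{Lemma}\label{generic}
Let $(k,\lambda)$ be generic. Then $K=\Pi\cM$ and $K'=\cM^*\Pi$, where $\cM^*$ is the graded dual. The $D_a(u)$ preserve $K$, commute on it, and act on it as $u^{r_a}(1+O(u^{-1}))$. Their joint eigenspaces in $K$ are lines, indexed by the $N$-tuples of partitions. The $\cW$-module $M(\lambda)$ is irreducible.
\end{Lemma}
\begin{proof}
The assertions in the third sentence follow from \eqref{conj} and \eqref{hw}. By \eqref{R4}, $K$ is a module over the algebra generated by the $D_a^{\pm1}$, $\ee_a$ and $\ff_a$. By \eqref{conj}, $\theta_i$ has the same commutators with $\ee_a$ and $\ff_a$ as the charge operator $\mathsf w_i[0]+\mathsf h'_i+\mathsf h''_i$. So, by \eqref{N}, $\cN$ and $\Pi$ commute with all $\ee_a$ and $\ff_a$. Since $\Pi$ fixes $v_0$ and $v_0^*$, we get $K\subset\Pi\cM$ and $K'\subset\cM^*\Pi$.

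The space $\Pi\cM\cong M(\lambda)\otimes\cF'$ has
\begin{equation*}
\sum_{b=1}^n\big(\min(r_b,r_{b+h})+\max(r_b-r_{b+h},0)\big)=N
\end{equation*}
PBW generators of each depth $h\geq1$. So its character is $\prod_{h\geq1}(1-q^h)^{-N}$. We show that the irreducible graded quotient $K_1$ of $K$ is at least this large.

Let $\Gamma=(\Z\times\C)/\Z(n,\alpha)$, written multiplicatively, and put $\mathsf x=(0,1)$ and $\mathsf y=(1,-1)$. We record a joint eigenvalue of the $D_a$ by its divisor in $\Z[\Gamma]$: the coefficient of $(a,z)$ is the order of vanishing of the eigenvalue of $D_a$ at $z$. The divisor of $v_0$ is $\mathsf d_0=\sum_{(i,p)\in\pi}(i,z_{(i,p)})$. By genericity, $\mathsf x$ and $\mathsf y$ generate a free abelian group of rank two, and the $N$ points of $\mathsf d_0$ lie in distinct cosets of it.

For $\square=(a,z)$, let $\ee_\square$ and $\ff_\square$ be the residues of $E_a$ and $F_a$ at $z$. By \eqref{conj}, $\ff_\square$ maps generalized eigenspaces to generalized eigenspaces and subtracts $(1-\mathsf x)(1-\mathsf y)\square$ from the divisor. The operator $\ee_\square$ adds the same element. So every divisor occurring in $K_1$ has the form
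\begin{equation}\label{div}
\mathsf d=\mathsf d_0-(1-\mathsf x)(1-\mathsf y)\mathsf b,\qquad\mathsf b\in\Z_{\geq0}[\Gamma].
\end{equation}
Here $\mathsf b$ is unique, because $1-\mathsf x$ and $1-\mathsf y$ are not zero divisors. Its degree is the depth.

Identify an $N$-tuple of partitions with the sum $\mathsf b$ of its boxes, where the diagrams start at the points of $\mathsf d_0$ and grow in the directions $\mathsf x$ and $\mathsf y$. Then $\mathsf d$ is the sum of the addable boxes minus $\mathsf{xy}$ times the sum of the removable boxes. These boxes lie on distinct diagonals. The divisor of $(\sH_a)_a$ is $((\mathsf{xy})^{-1}-1)\mathsf d$, so it has a simple pole at each addable box $\square$.

Suppose that $\mathsf b$ occurs in $K_1$, with eigenvector $v$. Then $\ee_\square v=0$, since $\mathsf b-\square$ has a negative coefficient. By \eqref{R4} and polynomial interpolation, $-\ee_\square\ff_\square v$ is the residue of $\sH_av$ at $z$, which is non-zero. So $\mathsf b+\square$ occurs. By induction, every $N$-tuple of partitions occurs.

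Comparing characters gives $K_1=K=\Pi\cM$ and the assertion about eigenspaces. The annihilator of $K'$ in $K$ is a proper submodule, so it is zero, and $K'=\cM^*\Pi$. Finally, a submodule $M'\subset M(\lambda)$ gives, by naturality, the submodule $U(M'\otimes\cF')$ of $K$. So $M(\lambda)$ is irreducible.
\end{proof}

\begin{Lemma}\label{faithful}
Let $k$ be an indeterminate. If $Z\in\cU(\cW)$ acts by zero on $M(\lambda)$ for every generic specialization $(k,\lambda)$, then $Z=0$.
\end{Lemma}
\begin{proof}
Consider ordered monomials $m_-m_0m_+$ in the modes of the generators $W^m_{i,j}$, where the factors of $m_-$, $m_0$ and $m_+$ respectively raise, preserve and lower depth. Commutators lower the total conformal weight. So, by the usual PBW argument, $\cU(\cW)/I_e$ is spanned over $\C[k]$ by such monomials with $\deg m_+\leq e$.

For generic $(k,\lambda)$, irreducibility shows that the vectors $m_-v_0$ span $M(\lambda)$ and that the covectors $v_0^*m_+$ span its graded dual. By comparing characters, both families are bases. The coefficients of the $P_i$ in \eqref{hw} are polynomials in $k$ and the $N$ eigenvalues of the $W^m_{i,i}[0]$ on $v_0$. So $k$ and these eigenvalues are algebraically independent functions of $(k,\lambda)$.

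Suppose that $Z\notin I_e$, and write $Z$ modulo $I_e$ as a finite sum of monomials as above. Among the $m_+$ which occur, choose one that lowers depth least. Let $v$ be the vector corresponding to $v_0^*m_+$ in the dual basis. It has energy at most $e$. So $Zv$ is a combination of the $m_-v_0$ whose coefficients are polynomials in $(k,\lambda)$, not all zero. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
\emph{Existence.} By Lemmas~\ref{limit} and \ref{generic}, and by Lemma~\ref{roots} and its mirror, the following hold on $M(\lambda)\otimes\cF$ for generic $(k,\lambda)$.
\begin{enumerate}
\item[(a)] $\Pi$ commutes with $\ee_a$ and $\ff_a$, and $(1-\Pi)D_a^{\pm1}\Pi=(1-\Pi)E_{a,b}\Pi=\Pi F_{b,a}(1-\Pi)=0$.
\item[(b)] The $\overline{D_a}=u^{r_a}(1+O(u^{-1}))$ commute, and $\overline{E_{a,b}},\overline{F_{b,a}}=O(u^{-1})$ for $a<b$.
\item[(c)] The barred operators satisfy the current relations, \eqref{rec}, and the mirror of \eqref{rec}.
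\end{enumerate}
These are identities between natural operators defined over $\C[k]$. By Lemma~\ref{faithful}, applied to their matrix elements, they hold over $\C[k]$, and hence at every level.

It remains to make the shifts in \eqref{Phi}. They change the period from $\alpha$ to $\alpha+\frac n2=\ve+\frac n2\hbar$. The relations \eqref{Y1} follow from (b) and \eqref{R4}. Conjugation by $\overline{\sH_b}(u)$ multiplies the argument of $\overline{\ee_a}$ by
\begin{equation*}
\frac{u-z-1}{u-z+1},\qquad\frac{u-z+1}{u-z},\qquad\frac{u-z}{u-z-1}
\end{equation*}
for $b=a$, $a+1$, $a-1$ respectively, and by $1$ for the other admissible pairs. After the substitution $u\mapsto u-\frac b2$, $z\mapsto z-\frac a2$, each factor becomes $(u-z-\frac12c_{a,b})/(u-z+\frac12c_{a,b})$. This gives \eqref{Y2}. The same substitution turns \eqref{R2} and \eqref{R3} into \eqref{Y3}, and it preserves \eqref{Y4}. The mirrors give the relations for $X^-$.

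\emph{Density.} Let $\alpha\neq0$, and let $\mathcal Y$ be the closure of the image. We have
\begin{equation*}
\prod_{c=a}^{a+n-1}\overline{\sH_c}(u)=\overline{D_a}(u-\alpha)\,\overline{D_a}(u)^{-1}.
\end{equation*}
Taking logarithms shows that the coefficients of $\overline{D_a}$ lie in $\mathcal Y$. By Lemma~\ref{roots} and its mirror, so do those of $\overline{E_{a,b}}$ and $\overline{F_{b,a}}$. By (a),
\begin{equation*}
\overline{T_{a,b}}=\sum_{c\leq\min(a,b)}\overline{F_{a,c}}\;\overline{D_c}\;\overline{E_{c,b}},
\end{equation*}
and this sum converges. By \eqref{T}, all the $\overline{v^m_{i,j}[c]}$ lie in $\mathcal Y$.

Give a mode of a generator $W^m_{i,j}$ the \emph{type} $(r_i-m,0)$. Give a generator $b[c]$ of $\cD$ the type $(-\sigma(b),\sigma(b))$. A monomial in these elements, of total type $(w,s)$, has order $\leq w$ and $\sigma$-degree $s$. Call an operator \emph{lower than} $(w,s)$ if it is the sum of an operator of order $\leq w-\frac12$ and an operator of order $\leq w$ with only $\sigma$-degrees greater than $s$. We claim that each monomial differs from an element of $\mathcal Y$ of the same degree by an operator lower than its type.

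The claim is multiplicative, so it suffices to treat single factors. If $m<\min(r_i,r_j)$, each term of $v^m_{i,j}-W^m_{i,j}$ has a non-trivial $\cS$-factor, so its modes have order $\leq r_i-m-\frac12$. Next, by \eqref{lin}, each generator $b$ of $\cS$ is the lowest $\sigma$-component of some $v^m_{i,j}$ with $i\neq j$ and $m\geq\min(r_i,r_j)$. By \eqref{gap}, this $v^m_{i,j}$ has no component in $\cW\otimes|0\rangle$. So its modes have order $\leq\wt(b)-\frac12=-\sigma(b)$. Since $U^{\pm1}-1$ have order $\leq0$ and strictly raise $\sigma$, in both cases $\overline{v^m_{i,j}[c]}$ is the required element.

Now fix a degree and an integer $e$. We work modulo the operators which vanish on all vectors of energy $\leq e$. Only the $\sigma$-degrees in a finite range $|s|\leq s_0$ survive, so operators of order less than $-s_0$ vanish. An operator of order $\leq w$ and $\sigma$-degree $s$ is a finite combination of monomials of types $(w',s)$ with $w'\leq w$. By the claim, using ascending induction on $w$ and descending induction on $s$, every monomial is congruent to an element of $\mathcal Y$. Since $e$ is arbitrary, $\mathcal Y=\cA$.

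\emph{The exceptional level.} Let $\alpha=0$ and $r_1\geq1$. The functional $Z\mapsto v_0^*Zv_0$ defined by $M(\lambda)\otimes\cF'$ is continuous on $\cA$. By \eqref{Y1} and \eqref{Y2}, its restriction to the image of $\Phi$ depends only on the ratios $P_{a+1}/P_a$. Put $z_{(1,1)}=\cdots=z_{(n,1)}=z$ and vary $z$. Since $P_{a+n}=P_a$, the ratios do not change, but the value at $\mathsf w_1[0]$ does. So $\mathsf w_1[0]\notin\mathcal Y$.
\end{proof}

\section{A relationship with highest weight modules}

Let $P_1,\dots,P_n$ be monic polynomials of degrees $r_1,\dots,r_n$, extended by $P_{a+n}(u)=P_a(u-\alpha)$. Let $V(P)$ be the irreducible graded highest weight module of $\Y$ in which $H_a(u+\frac a2)$ has highest weight $P_{a+1}(u)/P_a(u)$. Choose $\lambda$ satisfying \eqref{hw}, and let $\overline M(\lambda)$ be the irreducible quotient of $\cU(\cW)v_0\subset M(\lambda)$.

\begin{Corollary}\label{cor}
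Let $k+N\neq n$. The functor $M\mapsto M\otimes\cF'$, from $\cW$-modules to graded $\Y$-modules, is fully faithful and preserves irreducibility. Moreover,
\begin{equation*}
V(P)\cong\overline M(\lambda)\otimes\cF'.
\end{equation*}
\end{Corollary}
\begin{proof}
By density, graded submodules and homomorphisms over the Yangian are the same as those over $\cA$. Since $\cA$ contains the matrix units of $\cF'$, these all come from $\cW$-modules. The highest weight is given by \eqref{hw}.
\end{proof}

So $\cW$ acts on every $V(P)$. For generic parameters, Lemma~\ref{generic} gives an eigenbasis of $V(P)=M(\lambda)\otimes\cF'$ indexed by $N$-tuples of partitions. These also index the torus fixed points of the parabolic affine Laumon spaces of type $(r_1,\dots,r_n)$; see Section 3 of \cite{N}. Corollary~\ref{cor} is thus the algebraic side of the correspondence proposed in \cite{CDM}. We do not treat the geometric action here.

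In contrast with \cite{BK}, the Weyl algebra cannot be removed from the target.

\begin{Proposition}
Let $r_1<r_n$ and $k+N\neq n$. There is no unital homomorphism $\Psi\colon\Y\to\cU(\cW)$ for which each $\Psi(X^\pm_{0,r})$ has degree $\pm1$ and charge $\pm(\epsilon_n-\epsilon_1)$.
\end{Proposition}
\begin{proof}
Choose $P$ with $P_0=P_1Q$, where $Q$ is a polynomial of degree $m=r_n-r_1$. In $V(P)$, the subspace of energy $1$ and relative charge $\epsilon_1-\epsilon_n$ is spanned by the $\overline{\ff_0}[\varphi]v_0$. By \eqref{R4}, the vectors $\overline{\ff_0}[Q\varphi]v_0$ are singular, hence zero. So this subspace has dimension at most $m$.

The $m$ vectors $v_0\otimes\gamma_{1,(n,p)}[-1]$ with $r_1<p\leq r_n$ lie in it. By Corollary~\ref{cor}, the corresponding subspace of $\overline M(\lambda)$ is therefore zero. Hence all $\Psi(X^\pm_{0,r})$ kill $v_0\in\overline M(\lambda)$. This contradicts $[X^+_{0,m-1},X^-_{0,0}]=\hbar^{-1}$, which holds because $\mu_0=-m$.
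\end{proof}

\appendix
\section{The proof of Proposition~\ref{unshifted}}

Replace $J^{(p)}_{i,j}$ by $J^{(p)}_{i,j}/\zeta^{(p)}_i$ and move the diagonal matrices $\zeta^{(p)}$ to the left. This changes the factors by automorphisms, and multiplies $L$ on the left by a constant periodic diagonal matrix. The asserted relations are invariant under this multiplication. So we may assume that all $\zeta^{(p)}_i$ equal $1$.

Write $L^{(p)}=u+\sE^{(p)}$ and $\sJ=\sum_p\sE^{(p)}$. Then $L=u^l+u^{l-1}\sJ+\cdots$. So the Gauss decomposition exists, $E,F=1+O(u^{-1})$, $\ee_a[1]=\sJ_{a,a+1}$ and $\ff_a[1]=\sJ_{a+1,a}$. For $\sE=\sE^{(p)}$, the relation \eqref{gz} reads
\begin{equation}\label{A1}
[\sE_{a,b},\sE_{c,d}]=\delta(b\equiv c)\sE_{a+c-b,d}-\delta(a\equiv d)\sE_{c,b+d-a}+\delta(a\equiv b)\delta_{b-a,c-d}\tfrac{b-a}n.
\end{equation}
Let $\xi_{b,a}$ be the matrix with entry $1$ at the positions $(b+sn,a+sn)$ and $0$ elsewhere. The commutator of an operator with a matrix is taken entrywise. For $a\not\equiv b$, we obtain
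\begin{equation}\label{A2}
[\sE^{(p)}_{a,b},L^{(p)}]=\xi_{b,a}L^{(p)}-L^{(p)}\xi_{b,a},\qquad[\sJ_{a,b},L]=\xi_{b,a}L-L\xi_{b,a}.
\end{equation}

Fix $i\in\Z$. Put $\varrho_a=\delta(a\equiv i)$, $n_a=\lfloor(a-i)/n\rfloor$ and $\Lambda=\operatorname{diag}(\varrho_a(u-\alpha n_a))$. Let $\sA^{(p)}$ and $\sB^{(p)}$ be the strictly lower and strictly upper triangular parts of $((\varrho_a-\varrho_b)\sE^{(p)}_{a,b})_{a,b}$. Put $\sA=\sum_p\sA^{(p)}$ and $\sB=\sum_p\sB^{(p)}$.

\begin{Lemma}\label{LaxEq}
There is an operator $h_i$ such that $[h_i,L]+\Lambda L-L\Lambda=\sA L+L\sB$.
\end{Lemma}
\begin{proof}
First let $l=1$, and put $h=\sum_{c<i}\sE_{i,c}\sE_{c,i}$. By \eqref{A1} and periodicity,
\begin{align*}
[h,\sE_{a,b}]&=\sum_c\big(\varrho_a\delta(c<a)-\varrho_b\delta(c<b)\big)\sE_{a,c}\sE_{c,b}\\
&\quad+\sum_c\varrho_c\big(\delta(c>a)-\delta(c>b)\big)\sE_{c,b}\sE_{a,c}+\delta(a\equiv b)\tfrac{a-b}n\sE_{i,i+b-a}.
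\end{align*}
The coefficients in the second sum add up to $n_b-n_a$. For $a\neq b$ and $c\equiv i$, we have $[\sE_{a,c},\sE_{c,b}]=\sE_{a,b}-\delta(a\equiv b)\sE_{i,i+b-a}$. So reordering the second sum cancels the last term and gives
\begin{equation*}
[h,\sE_{a,b}]=(\sA\sE+\sE\sB)_{a,b}-\varrho_a\sE_{a,a}\sE_{a,b}+\varrho_b\sE_{a,b}\sE_{b,b}+(n_a-n_b)\sE_{a,b}.
\end{equation*}
We also have $\varrho_a\sE_{a,a}=\varrho_a(\sE_{i,i}-\alpha n_a)$ and
\begin{equation*}
[\tfrac12\sE_{i,i}(\sE_{i,i}+1),\sE_{a,b}]=\varrho_a\sE_{i,i}\sE_{a,b}-\varrho_b\sE_{a,b}\sE_{i,i}.
\end{equation*}
The Verma module has a grading operator $h'$ with $[h',\sE_{a,b}]=(n_a-n_b)\sE_{a,b}$. So $h_i=h+\frac12\sE_{i,i}(\sE_{i,i}+1)-h'$ has the required property.

For general $l$, let $h_i^{(p)}$ be this operator in the $p$-th factor, and put
\begin{equation*}
h_i=\sum_ph_i^{(p)}+\sum_{p'<p}\sum_{a=1}^n\sum_{c<a}(\varrho_a-\varrho_c)\sE^{(p')}_{a,c}\sE^{(p)}_{c,a},\qquad\mathsf M_p=\sum_{p'\leq p}\sA^{(p')}-\sum_{p'>p}\sB^{(p')}.
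\end{equation*}
By \eqref{A2} and the case $l=1$,
\begin{equation*}
[h_i,L^{(p)}]+\Lambda L^{(p)}-L^{(p)}\Lambda=\mathsf M_pL^{(p)}-L^{(p)}\mathsf M_{p-1}.
\end{equation*}
These identities telescope to the assertion. All sums in $L^{(l)}\cdots L^{(p+1)}\mathsf M_pL^{(p)}\cdots L^{(1)}$ are finite on each vector, because $\sA^{(p')}$ stands to the left of $L^{(p')}$ and $\sB^{(p')}$ stands to its right.
\end{proof}

Substitute $L=FDE$ in Lemma~\ref{LaxEq}. Multiply by $F^{-1}$ on the left and $E^{-1}$ on the right, and compare the lower, diagonal and upper parts. This gives
\begin{equation*}
[h_i,F]+\Lambda F-F\Lambda=\sA F,\qquad[h_i,D]=0,\qquad[h_i,E]+\Lambda E-E\Lambda=E\sB.
\end{equation*}
So $\operatorname{ad}h_i$ preserves the span of the $\ff_b[\varphi]$ for each $b$, and
\begin{equation}\label{A3}
[h_{a+1},\ee_a[\varphi]]=\ee_a[z\varphi],\qquad[h_{a+1},\ff_a[\varphi]]=-\ff_a[z\varphi].
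\end{equation}
We treat \eqref{A2}, for $\sJ_{c,c+1}$, in the same way. The diagonal entries of $E\xi_{c+1,c}E^{-1}$ are $\delta(a\equiv c)E_a-\delta(a\equiv c+1)E_{a-1}$, and we obtain
\begin{align}
[\ee_c[1],F_a]&=\delta(a\equiv c)(1-\sH_a),\label{A4}\\
[\ee_c[1],D_a]&=-D_a\big(\delta(a\equiv c)E_a-\delta(a\equiv c+1)E_{a-1}\big),\label{A5}\\
[\ee_c[1],E_{a,b}]&=-\delta(b\equiv c)E_{a,b+1}+\delta(a\equiv c+1)(E_{a-1,b}-E_{a-1}E_{a,b})+\delta(a\equiv c)E_aE_{a,b}.\label{A6}
\end{align}
The case $c=b$ of \eqref{A6} is \eqref{rec}. The identities \eqref{A4} and \eqref{A5} give \eqref{R4} for $\varphi_1=1$ and \eqref{R1} for $\varphi=1$. The general cases follow by induction on the degree, using \eqref{A3} and $[h_i,D]=0$.

Since $n\geq3$, \eqref{A6} contains the identities
\begin{equation*}
[\ee_a[1],E_a]=E_a^2,\qquad[E_a,\ee_{a+1}[1]]=E_{a,a+2},\qquad[\ee_a[1],E_{a+1}]=E_{a,a+2}-E_aE_{a+1}.
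\end{equation*}
Their coefficients of $u^{-2}$ give \eqref{R2} and \eqref{R3} for $\varphi_1=\varphi_2=1$. The relations \eqref{Y4} for the $\ee_a[1]$ are the Serre relations of $\widehat{\mathfrak{sl}}(n)$.

Let $c\in\{a,a+1\}$. In \eqref{conj}, the coefficient of $u^{-m-2}$ in $\partial_u\log\rho$ has degree exactly $m$ in $z$. So, for each $m$, there is a combination of coefficients of $(\partial_uD_c)D_c^{-1}$ whose commutator with $\ee_a[\varphi]$ is $\ee_a[z^m\varphi]$. Given $b\not\equiv a$, we can choose $c\not\equiv b,b+1$, and then this operator commutes with $\ee_b$.

Each of \eqref{R2}, \eqref{R3} and \eqref{Y4} is a linear condition on a polynomial in two or three variables. It depends only on the symmetrization of that polynomial in the variables attached to the same index. The solutions include $1$ and, by the previous paragraph, are stable under multiplication by the power sums in the variables attached to each index. So every polynomial is a solution.

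Finally, \eqref{A2} and Lemma~\ref{LaxEq} keep their form when we transpose all matrices and pass to the opposite algebra. This proves the mirror relations.\qed

\section{The proof of Lemma~\ref{cocycle}}

For $|y|<|x|$ and $|y'|<|x'|$, Wick's theorem gives $[S_{y,x}{}_\lambda S_{y',x'}]=\delta_{x,y'}S_{y,x'}-\delta_{x',y}S_{y',x}$, since no double contraction is possible. Hence
\begin{equation*}
\omega_{(0)}\omega=-2\sum\psi_{x,z}\psi_{z,y}S_{y,x}=-2d_0\omega.
\end{equation*}
Put $\eta_{j,y}=\sum_{|x|>\max(|y|,r_j)}\psi_{x,y}\gamma_{j,x}$. On the generators, we have
\begin{gather*}
\omega_{(0)}\beta_{x,j}=\sum_{|z|<|x|}\psi_{x,z}\beta_{z,j},\qquad\omega_{(0)}\gamma_{j,y}=-\eta_{j,y},\\
\omega_{(0)}e_{x,y}=\sum_{|z|>|x|}\psi_{z,y}S_{x,z}-\sum_{|z|<|y|}\psi_{x,z}S_{z,y}.
\end{gather*}
There are $n-q_{|x|}$ indices $j$ with $r_j<|x|$, so
\begin{equation*}
\sum_{j=1}^n\eta_{j,y}\beta_{x,j}=\sum_{|z|>|y|}\psi_{z,y}S_{x,z}+(n-q_{|x|})\partial\psi_{x,y}.
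\end{equation*}
Also, $\omega_{(0)}S_{x,y}=\sum_{|z|<|x|}\psi_{x,z}S_{z,y}-\sum_{j:\,r_j<|y|}\eta_{j,y}\beta_{x,j}$. Combining these formulas with \eqref{d0}, we find
\begin{equation}\label{B1}
\begin{aligned}
dJ_{x,y}&=\sum_{|x|>|z|\geq|y|}J_{z,y}\psi_{x,z}-\sum_{|x|\geq|z|>|y|}\psi_{z,y}J_{x,z}\\
&\quad+\alpha\partial\psi_{x,y}+\psi_{x^+,y}-\psi_{x,y^-}+\sum_{j:\,r_j\geq|y|}\eta_{j,y}\beta_{x,j}.
\end{aligned}
\end{equation}

We use the rule $(ab)v=a(bv)$, valid when $a$ and $b$ both have zero $\lambda$-bracket with $v$. The coefficients of $\Xi_x$ lie in the subalgebra generated by the $J_{x',y'}$ and $\gamma_{i,y'}$ with $|x'|\geq|y'|>|x|$, and the $\beta_{x',j'}$ with $|x'|>r_{j'}\geq|x|$. They therefore commute with every element which involves only columns $\leq|x|$.

They also commute with $\eta_{j,y}$ when $|y|\leq r_j<|x|$. Indeed, $j'\neq j$ in the list above, and the two contributions $\pm\psi_{x',y}\gamma_{j,y'}$ to $[J_{x',y'}{}_\lambda\eta_{j,y}]$ cancel. If $|x|\leq r_j$, then $\beta_{x,j}$ is a constant. So every product in \eqref{B1} may be reassociated when it is applied to $\Xi_x$.

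We prove the following by descending induction on $p$, for $w=(j,p)$ with $0\leq p\leq r_j$:
\begin{equation}\label{B2}
d\,\Xi_w=-\sum_{|x|>p}\psi_{x,w}\Xi_x.
\end{equation}
For $p=0$ the right hand side is zero, so this will prove the lemma. For $p=r_j$, \eqref{X1} gives
\begin{equation*}
d\,\Xi_w=\sum_{|x|>r_j}\sum_{|z|<|x|}\psi_{x,z}\beta_{z,j}\Xi_x-\sum_{|x|>|z|>r_j}\beta_{z,j}\psi_{x,z}\Xi_x.
\end{equation*}
Only the terms with $z=w$ survive, and there $\beta_{w,j}=-1$. This is \eqref{B2}.

For $w=y^-$, apply $d$ to \eqref{X2}. The terms with $\partial\psi$ cancel, because $(\psi_{z,y}\Xi_z)\tau=\psi_{z,y}(\Xi_z\tau)+\alpha(\partial\psi_{z,y})\Xi_z$. The first sum in \eqref{B1} cancels against $\sum_zJ_{z,y}\,d\,\Xi_z$. What remains is
\begin{align*}
d\,\Xi_{y^-}+\sum_{|x|\geq|y|}\psi_{x,y^-}\Xi_x&=\sum_{|z|>|y|}\psi_{z,y}\Big(\Xi_{z^-}-\Xi_z\tau-\sum_{|x|\geq|z|}J_{x,z}\Xi_x\Big)\\
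&\quad+\sum_{j:\,r_j\geq|y|}\eta_{j,y}\sum_{|x|\geq|y|}\beta_{x,j}\Xi_x-\delta(r_i<|y|)\eta_{i,y}.
\end{align*}
By \eqref{X2}, the first sum on the right is $\eta_{i,y}$. By \eqref{X1}, the inner sum in the second line is $-\delta_{i,j}$, so that line equals $-\eta_{i,y}$. This proves \eqref{B2}.\qed

\end{document}
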